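# A short proof of the uniform large deviation principle for the stochastic heat equation over $L^q$-bounded initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins and Theewis proved that the stochastic heat equation on the torus satisfies large deviation principles in $C([0,T];C(D))$ and in $C([0,T];L^p(D))$, uniformly over $L^q$-bounded sets of initial data. We give one short proof of both theorems, for the full range of parameters, using only textbook stochastic calculus. It consists of one convolution lemma, one contraction and a change of measure. No large deviation criterion or variational formula is used. The proof also gives non-asymptotic bounds for tubes of radius of order $\sqrt\varepsilon$.

## 1. The result

### 1.1 Statement

Let $D=\mathbb R/2\pi\mathbb Z$, $T>0$ and $H=L^2((0,T)\times D)$. Write $\|\cdot\|_r$ for the norm of $L^r(D)$. Let $b,\sigma:\mathbb R\to\mathbb R$ be Lipschitz, with $|\sigma(z)|\le C(1+|z|^\lambda)$ for some $\lambda\in(0,1]$. Let $p\in[2,\infty]$ and $q\in[1,\infty)$ satisfy

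$$\frac\lambda q<\frac12+\frac1p. \tag{1}$$

Put $B=L^p(D)$ if $p<\infty$ and $B=C(D)$ if $p=\infty$. Let $E=C([0,T];B)$, with the supremum norm.

Let $G_t$ be the heat kernel on $D$, let $S(t)f=G_t*f$, and let $W$ be space-time white noise. For a kernel $K$, a field $f$ and an integrator $M$, write

$$K\star(fM)(t,\xi)=\int_0^t\!\!\int_D K_{t-s}(\xi-\eta)f(s,\eta)\,M(ds\,d\eta).$$

A function $u$ is identified with the integrator $u\,ds\,d\eta$, and $K\star f$ is the case $M=1$. For $x\in B$, consider

$$X=S(\cdot)x+G\star b(X)+G\star(\sigma(X)M). \tag{2}$$

For $M=\sqrt\varepsilon\,W$, this is the mild form of

$$\partial_tX=\Delta X+b(X)+\sqrt\varepsilon\,\sigma(X)\dot W,\qquad X(0)=x,$$

and we call its solution $X^\varepsilon_x$. For $M=u\in H$, it is the skeleton equation, and we call its solution $\varphi_x^u$. Both solutions are constructed in Lemma 2. Define

$$I_x(\varphi)=\inf\{\tfrac12\|u\|_H^2:\varphi_x^u=\varphi\},\qquad \Phi_x(\ell)=\{\varphi\in E:I_x(\varphi)\le\ell\},$$

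with $\inf\varnothing=\infty$.

**Theorem.** *Assume (1). The sets $\Phi_x(\ell)$ are compact, so each $I_x$ is lower semicontinuous. For all $R,\ell_0>0$ there is $\kappa<\infty$ such that, for all $\varepsilon\in(0,1]$ and all $x\in B$ with $\|x\|_q\le R$,*

$$\mathbb P\big(\|X_x^\varepsilon-\varphi\|_E<\kappa\sqrt\varepsilon\big)\ge\frac34\exp\Big(-\frac{I_x(\varphi)+\kappa\sqrt\varepsilon}{\varepsilon}\Big)\qquad\text{for all }\varphi\in\Phi_x(\ell_0), \tag{3}$$

$$\mathbb P\big(\operatorname{dist}_E(X_x^\varepsilon,\Phi_x(\ell))\ge\kappa\sqrt\varepsilon\big)\le\exp\Big(-\frac{\ell-\kappa\sqrt\varepsilon}{\varepsilon}\Big)\qquad\text{for all }\ell\in[0,\ell_0]. \tag{4}$$

For any $\delta>0$ we have $\kappa\sqrt\varepsilon<\delta$ when $\varepsilon$ is small. Hence, with $x$ ranging over any $L^q$-bounded subset of $B$,

$$\liminf_{\varepsilon\to0}\ \inf_x\inf_{\varphi\in\Phi_x(\ell_0)}\Big(\varepsilon\log\mathbb P(\|X_x^\varepsilon-\varphi\|_E<\delta)+I_x(\varphi)\Big)\ge0,$$

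$$\limsup_{\varepsilon\to0}\ \sup_x\sup_{\ell\in[0,\ell_0]}\Big(\varepsilon\log\mathbb P(\operatorname{dist}_E(X_x^\varepsilon,\Phi_x(\ell))\ge\delta)+\ell\Big)\le0.$$

This is the Freidlin–Wentzell uniform large deviation principle (ULDP). Condition (1) reads $2\lambda<q$ for $p=\infty$ and $2\lambda p/(p+2)<q$ for $p<\infty$. So the Theorem contains both main theorems of Salins and Theewis [ST], under exactly their hypotheses.

### 1.2 Previous results

Large deviations for such equations go back to Freidlin [Fr] and Sowers [So]. The weak convergence method [BDM] gives uniformity over compact sets of initial data. Cerrai and Röckner [CR] obtained uniformity over sets bounded in the supremum norm. Salins [S21] weakened their assumptions and, for bounded $\sigma$, obtained uniformity over all initial data.

Uniformity over $L^q$-bounded sets for unbounded $\sigma$ is due to [ST], whose proof is the only one I know. It uses:

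1. three convolution estimates: a deterministic one, an $L^p$ estimate based on stochastic integration in UMD spaces, and a supremum estimate quoted from [S25];
2. a well-posedness theorem for the controlled equation in each of the two topologies;
3. a mixed-norm a priori bound for the skeleton in each topology, with a separate argument when the exponents fall below one, followed by a further Grönwall argument;
4. the criterion [S19, Theorem 2.13], which rests on the variational representation of [BD, BDM] and on the equivalence of the ULDP with an equicontinuous Laplace principle.

### 1.3 What is new

**One norm and one contraction replace items 1–3.** We take moments in $\omega$ first and the $L^p$ norm in space second. The scalar Burkholder inequality then suffices, and one computation covers the drift, the control and the noise for all $2\le p\le\infty$. The error bound in Banach's fixed point theorem then gives the a priori estimate, the compactness of level sets and the comparison with the skeleton.

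**A direct stopping argument replaces item 4.** We tilt the measure towards the rare event and stop the resulting drift when its energy reaches $\ell$. The upper bound follows in a few lines.

The quantitative bounds (3)–(4), which are not in [ST], come out of this argument with no extra work.

Several ingredients are borrowed. Subtracting $S(t)x$ and estimating $\sigma(S(t)x)$ by heat smoothing is the idea of [ST]. Picard iteration with pointwise moments is Walsh's method [W]. Factorization is due to [DKZ]; see [SZ, S25] for its use in the supremum norm. Comparison with the skeleton driven by the same random control is as in [S19]. The lower bound is the classical tilting argument [FW]. The drift in the upper bound is Föllmer's [Fö], which also underlies the variational representation and transport inequalities [Le, KS].

## 2. Preliminaries

### 2.1 Standard tools

All random fields are progressively measurable, and fields that agree for a.e. $(\omega,t,\xi)$ are identified. Write $W(g)=\int_0^T\!\int_Dg\,dW$. We use four standard facts; see [DZ, W], and [KS, Appendix] for the last.

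* **Burkholder.** For $2\le m<\infty$, $\|W(g)\|_{L^m(\Omega)}\le c_m\big\|\|g\|_H\big\|_{L^m(\Omega)}$.
* **Stochastic Fubini.** If $\mu$ is a finite measure, $(g_y)$ is jointly measurable and $\int(\mathbb E\|g_y\|_H^2)^{1/2}\mu(dy)<\infty$, then $\int W(g_y)\,\mu(dy)=W(\int g_y\,\mu(dy))$.
* **Girsanov.** If $\|g\|_H$ is bounded, then $\exp(W(g)-\frac12\|g\|_H^2)$ is the density of an equivalent probability under which $\widetilde W=W-g$ is a white noise. Moreover, $W(f)=\widetilde W(f)+\langle f,g\rangle_H$ whenever $\|f\|_H<\infty$ a.s.
* **Martingale representation.** In the augmented filtration of $W$, every square-integrable martingale has the form $c+W(g1_{[0,t]})$, with $\mathbb E\|g\|_H^2<\infty$.

The heat kernel satisfies $G_t\ge0$, $\|G_t\|_1=1$ and $\|G_t\|_\infty\le Ct^{-1/2}$ for $t\le T$. By the Hölder and Young inequalities,

$$\|G_t\|_2^2\le Ct^{-1/2},\qquad \|S(t)f\|_r\le Ct^{-\frac12(\frac1k-\frac1r)}\|f\|_k\quad(1\le k\le r\le\infty). \tag{5}$$

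### 2.2 The initial datum

If $q>p$, replace $q$ by $p$. Condition (1) still holds, and $L^q$-bounded sets are $L^p$-bounded. So we may assume $B\subset L^q(D)$.

Fix $R$, $\ell_0$ and $x\in B$ with $\|x\|_q\le R$. We drop the subscript $x$ and put $h(t)=S(t)x$. **Constants $C$ depend only on $T,b,\sigma,\lambda,p,q,R,\ell_0$.** They do not depend on $x$, $\varepsilon$, the controls or the probability space.

By (1), we can fix $\beta\in(0,\frac14)$ with $2\beta\ge\frac\lambda q-\frac1p$. With $r=\max(q,\lambda p)$, Hölder's inequality and (5) give

$$\big\||h(t)|^\lambda\big\|_p\le C\|h(t)\|_r^\lambda\le Ct^{-\frac12(\frac\lambda q-\frac\lambda r)}\le Ct^{-\beta}.$$

Also $\|h(t)\|_\infty\le Ct^{-1/2}$. Therefore

$$\|\sigma(h(t))\|_p\le Ct^{-\beta},\qquad\|b(h(t))\|_\infty\le Ct^{-1/2}. \tag{6}$$

Condition (1) and the bound on $x$ enter the proof only through (6).

## 3. The convolution lemma

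Set

$$\alpha=\tfrac14-\beta,\qquad m=2/\alpha,\qquad [f]_t=\Big\|\xi\mapsto\|f(t,\xi)\|_{L^m(\Omega)}\Big\|_p.$$

For deterministic $f$, $[f]_t=\|f(t)\|_p$.

Let $N=\max(\sqrt{2\ell_0},\sqrt{2\pi T})$. A *driver* is an integrator $M=u+\theta W$, where $\theta\in[0,1]$ and $u$ is a random field with $\|u\|_H\le N$. In particular, Lebesgue measure $M=1$ is a driver.

**Lemma 1.** *Let $M$ be a driver.*

*(a) For any deterministic kernel $K$,*
$$[K\star(fM)]_t^2\le C\int_0^t\|K_{t-s}\|_2^2\,[f]_s^2\,ds.$$

*(b) If $[f]_s\le As^{-\beta}$ for a.e. $s$, then $G\star(fM)$ has a version in $L^m(\Omega;E)$, of norm at most $CA$.*

*(c) If $f$ in (b) is deterministic and $u_j\to0$ weakly in $H$, then $\|G\star(fu_j)\|_E\to0$.*

**Proof.** (a) Put

$$g_{t,\xi}(s,\eta)=1_{s<t}K_{t-s}(\xi-\eta)f(s,\eta),\qquad n(t,\xi)=\big\|\|g_{t,\xi}\|_H\big\|_{L^m(\Omega)}.$$

Then $K\star(fM)(t,\xi)=\langle g_{t,\xi},u\rangle_H+\theta W(g_{t,\xi})$. By the Cauchy–Schwarz and Burkholder inequalities, its $L^m(\Omega)$ norm is at most $(N+c_m)\,n(t,\xi)$. Minkowski's inequality in $L^{m/2}(\Omega)$ gives

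$$n(t,\xi)^2\le\int_0^t\!\!\int_DK_{t-s}(\xi-\eta)^2\,\|f(s,\eta)\|_{L^m(\Omega)}^2\,d\eta\,ds.$$

Take the $L^{p/2}(D)$ norm and apply Young's inequality:

$$\|n(t)\|_p^2\le\int_0^t\|K_{t-s}\|_2^2\,[f]_s^2\,ds. \tag{7}$$

This proves (a). It also shows that the integral is defined for a.e. $\xi$ when the right side is finite.

(b) Let $k=\min(p,m)$ and $\mathcal Y=L^m(0,T;L^k(D))$. Define

$$Jy(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-r)^{\alpha-1}S(t-r)y(r)\,dr.$$

Since $\frac1k-\frac1p\le\frac1m$ and $\alpha>\frac3{2m}$, (5) and Hölder's inequality give

$$\|Jy(t)\|_p\le C\int_0^t(t-r)^{\alpha-1-\frac1{2m}}\|y(r)\|_k\,dr\le C\|y\|_{\mathcal Y}.$$

The operator $J$ maps $C([0,T]\times D)$ into itself, and this space is dense in $\mathcal Y$. Hence $J:\mathcal Y\to E$ is bounded.

Now take $K_t=t^{-\alpha}G_t$, so that $\|K_t\|_2^2\le Ct^{2\beta-1}$, and let $Y=K\star(fM)$. By (7),

$$[Y]_t^2\le C\|n(t)\|_p^2\le CA^2\int_0^t(t-s)^{2\beta-1}s^{-2\beta}\,ds=CA^2\frac{\pi}{\sin2\pi\beta}.$$

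In particular $n\in\mathcal Y$. Since $k\le m$ and $k\le p$, Minkowski's inequality gives $\mathbb E\|Y(t)\|_k^m\le C[Y]_t^m$. Thus $\mathbb E\|Y\|_{\mathcal Y}^m\le CA^m$, and (b) follows from the factorization identity

$$G\star(fM)=JY.$$

To verify this identity, interchange the integrals in $JY(t,\xi)$ and use

$$G_{t-r}*G_{r-s}=G_{t-s},\qquad\int_s^t(t-r)^{\alpha-1}(r-s)^{-\alpha}\,dr=\frac\pi{\sin\pi\alpha}.$$

The ordinary and stochastic Fubini theorems apply, with the finite measure $1_{r<t}(t-r)^{\alpha-1}G_{t-r}(\xi-\zeta)\,dr\,d\zeta$, whenever $Jn(t,\xi)<\infty$. This holds for a.e. $(t,\xi)$, because $n\in\mathcal Y$.

(c) With the kernel $K$ of (b), the functions $Y_j(t,\xi)=\langle g_{t,\xi},u_j\rangle_H$ tend to zero a.e. They are dominated by $n\sup_j\|u_j\|_H\in\mathcal Y$. So $Y_j\to0$ in $\mathcal Y$, and $G\star(fu_j)=JY_j\to0$ in $E$. ∎

## 4. The contraction

Let $\mathcal V$ be the Banach space of random fields with $[v]:=\operatorname{ess\,sup}_{t\le T}[v]_t<\infty$. Writing $X=h+v$ turns (2) into $v=\Gamma^Mv$, where

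$$\Gamma^Mv=G\star b(h+v)+G\star(\sigma(h+v)M).$$

**Lemma 2.** *For every driver $M$, the iterates $(\Gamma^M)^j0$ converge in $\mathcal V$ to the unique fixed point $v^M\in\mathcal V$. It belongs to $L^m(\Omega;E)$, and*

$$[v-v^M]\le C\,[v-\Gamma^Mv]\qquad\text{for all }v\in\mathcal V, \tag{8}$$

$$[\sigma(h+v^M)]_t\le Ct^{-\beta}\qquad\text{for a.e. }t. \tag{9}$$

**Proof.** By (6), $b(h)$ has norm at most $C$ in $L^1(0,T;C(D))$. Hence $G\star b(h)\in E$, with norm at most $C$. By (6) and Lemma 1(a), also $[G\star(\sigma(h)M)]\le C$. Thus $[\Gamma^M0]\le C$.

Apply Lemma 1(a) to the drivers $1$ and $M$. Since $b$ and $\sigma$ are Lipschitz,

$$[\Gamma^Mv-\Gamma^Mw]_t^2\le C\int_0^t(t-s)^{-1/2}[v-w]_s^2\,ds. \tag{10}$$

Choose $\gamma$ with $C\int_0^\infty r^{-1/2}e^{-2\gamma r}\,dr\le\frac14$. Then $\Gamma^M$ is a $\frac12$-contraction of $\mathcal V$ for the equivalent norm $|v|_\gamma=\operatorname{ess\,sup}_te^{-\gamma t}[v]_t$. Banach's theorem gives $v^M$ and the bound $|v-v^M|_\gamma\le2|v-\Gamma^Mv|_\gamma$, which is (8).

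Taking $v=0$ in (8) gives $[v^M]\le C$. Now (9) follows from (6) and $|\sigma(h+v)|\le|\sigma(h)|+C|v|$.

Finally, for every $v\in\mathcal V$,

$$\Gamma^Mv=G\star b(h)+G\star\big(b(h+v)-b(h)\big)+G\star(\sigma(h+v)M).$$

The first term is in $E$, and Lemma 1(b) applies to the other two. So $\Gamma^Mv\in L^m(\Omega;E)$, and in particular $v^M\in L^m(\Omega;E)$. ∎

**The stochastic equation.** Lemma 2 constructs $X^\varepsilon=h+v^{\sqrt\varepsilon W}$. The proof of (10) also works with $m=p=2$, so this is the only mild solution in $h+L^2(\Omega;E)$. It is therefore the solution considered in [ST]. The iterates are adapted to the augmented filtration $(\mathcal F_t)$ of $W$, and hence so is $X^\varepsilon$. We use this filtration from now on.

**The skeleton.** For deterministic $u$ with $\|u\|_H\le N$, the iterates are deterministic and $\varphi^u=h+v^u$. In this case (8) says

$$\|h+v-\varphi^u\|_E\le C\|v-\Gamma^uv\|_E\qquad\text{for all }v\in E. \tag{11}$$

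**Compact level sets.** Let $u_j\to u$ weakly in the ball $\{\|u\|_H\le N\}$. Apply (11) with the control $u_j$ and $v=v^u$, and then use (9) and Lemma 1(c):

$$\|\varphi^u-\varphi^{u_j}\|_E\le C\big\|G\star\big(\sigma(\varphi^u)(u-u_j)\big)\big\|_E\longrightarrow0.$$

As $\ell_0$ is arbitrary, $u\mapsto\varphi^u$ is weak-to-norm continuous on every closed ball of $H$. These balls are weakly compact. So the infimum defining $I$ is attained when it is finite, and

$$\Phi(\ell)=\{\varphi^u:\tfrac12\|u\|_H^2\le\ell\}$$

is compact. The same continuity shows that, for a random $u$, the path $\varphi^u:\omega\mapsto\varphi^{u(\omega)}$ is an $E$-valued random variable.

## 5. The change of measure

Fix $\varepsilon\in(0,1]$. For a random field $u$ with $\frac12\|u\|_H^2\le\ell_0$, define

$$\rho^u=\exp\Big(\frac{W(u)}{\sqrt\varepsilon}-\frac{\|u\|_H^2}{2\varepsilon}\Big),\qquad d\mathbb P^u=\rho^u\,d\mathbb P.$$

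**Lemma 3.** *There is $\kappa$, independent of $x$, $\varepsilon$ and $u$, such that the event*

$$\Omega_u=\Big\{\|X^\varepsilon-\varphi^u\|_E<\kappa\sqrt\varepsilon\Big\}\cap\Big\{\big|\varepsilon\log\rho^u-\tfrac12\|u\|_H^2\big|<\kappa\sqrt\varepsilon\Big\}$$

*satisfies $\mathbb P^u(\Omega_u)\ge\frac34$.*

**Proof.** By Girsanov's theorem, $W^u=W-u/\sqrt\varepsilon$ is a white noise under $\mathbb P^u$. Thus

$$M=\sqrt\varepsilon\,W=u+\sqrt\varepsilon\,W^u$$

is a driver under both $\mathbb P$ and $\mathbb P^u$. The iterates $(\Gamma^M)^j0$ are the same fields under the two measures. By Lemma 2, they converge in measure on $\Omega\times[0,T]\times D$ in both cases. The measures are equivalent, so the limits agree.

Hence $v=X^\varepsilon-h$ is also the fixed point under $\mathbb P^u$, and it satisfies (9) under $\mathbb P^u$. By Lemma 1(b),

$$Z=G\star(\sigma(X^\varepsilon)W^u)\qquad\text{satisfies}\qquad\mathbb E^u\|Z\|_E\le C.$$

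For a.e. $\omega$, the equation for $v$ reads $v(\omega)-\Gamma^{u(\omega)}v(\omega)=\sqrt\varepsilon\,Z(\omega)$. Apply the deterministic inequality (11) path by path to get

$$\mathbb E^u\|X^\varepsilon-\varphi^u\|_E\le C\sqrt\varepsilon\;\mathbb E^u\|Z\|_E\le C\sqrt\varepsilon.$$

Also $\varepsilon\log\rho^u-\frac12\|u\|_H^2=\sqrt\varepsilon\,W^u(u)$, and $\mathbb E^u|W^u(u)|\le N$ by the Itô isometry. Markov's inequality gives the claim with $\kappa=4(C+N)$. ∎

### Proof of the lower bound (3)

Choose a deterministic $u$ with $\varphi^u=\varphi$ and $\frac12\|u\|_H^2=I(\varphi)$. By Lemma 3,

$$\tfrac34\le\mathbb E[\rho^u1_{\Omega_u}]\le e^{(I(\varphi)+\kappa\sqrt\varepsilon)/\varepsilon}\;\mathbb P\big(\|X^\varepsilon-\varphi\|_E<\kappa\sqrt\varepsilon\big).\qquad∎$$

### Proof of the upper bound (4)

Let $A=\{\operatorname{dist}_E(X^\varepsilon,\Phi(\ell))\ge\kappa\sqrt\varepsilon\}\in\mathcal F_T$. We may assume $a=\mathbb P(A)>0$. Consider the martingale

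$$F_t=\mathbb E\Big[\frac12+\frac{1_A}{2a}\,\Big|\,\mathcal F_t\Big].$$

It satisfies $F_0=1$ and $\frac12\le F_t\le\frac1a$, and $F_T=\frac12$ outside $A$.

By martingale representation, $F_t=1+W(g1_{[0,t]})$. Put $w(t,\xi)=\sqrt\varepsilon\,g(t,\xi)/F_t$. Itô's formula for $\log F_t$ gives

$$F_t=\exp\Big(\frac{W(w1_{[0,t]})}{\sqrt\varepsilon}-\frac{\|w1_{[0,t]}\|_H^2}{2\varepsilon}\Big).$$

Stop $w$ when its energy reaches $\ell$:

$$\tau=T\wedge\inf\{t:\tfrac12\|w1_{[0,t]}\|_H^2\ge\ell\},\qquad u=w1_{[0,\tau]}.$$

Then $\rho^u=F_\tau$ and $\frac12\|u\|_H^2\le\ell$, with equality on $\{\tau<T\}$.

Since $\varphi^u\in\Phi(\ell)$, the event $\Omega_u$ is disjoint from $A$. So $\rho^u=F_T=\frac12$ on $\Omega_u\cap\{\tau=T\}$, and this set has $\mathbb P^u$-probability at most $\frac12$. But $\mathbb P^u(\Omega_u)\ge\frac34$, so $\Omega_u\cap\{\tau<T\}$ has positive probability. On that event,

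$$\ell-\kappa\sqrt\varepsilon=\tfrac12\|u\|_H^2-\kappa\sqrt\varepsilon\le\varepsilon\log\rho^u=\varepsilon\log F_\tau\le\varepsilon\log\frac1a.$$

The two ends of this chain are deterministic, and the inequality between them is (4). This completes the proof of the Theorem. ∎

**Remark.** The assumption $x\in B$ served only to ensure $h\in E$. For arbitrary $x\in L^q(D)$, the same proof gives (3)–(4) in the affine space $h+E$. In particular, it gives the ULDP for $X_x^\varepsilon-S(\cdot)x$ over bounded subsets of $L^q(D)$, which is [ST, Corollary 5.1(1)] and its $C(D)$ analogue.

## References

[BD] M. Boué and P. Dupuis, A variational representation for certain functionals of Brownian motion, *Ann. Probab.* 26 (1998), 1641–1659.

[BDM] A. Budhiraja, P. Dupuis and V. Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, *Ann. Probab.* 36 (2008), 1390–1420.

[CR] S. Cerrai and M. Röckner, Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term, *Ann. Probab.* 32 (2004), 1100–1139.

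[DKZ] G. Da Prato, S. Kwapień and J. Zabczyk, Regularity of solutions of linear stochastic equations in Hilbert spaces, *Stochastics* 23 (1987), 1–23.

[DZ] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.

[Fö] H. Föllmer, An entropy approach to the time reversal of diffusion processes, in *Stochastic Differential Systems*, Lecture Notes in Control and Information Sciences 69, Springer, 1985, 156–163.

[Fr] M. I. Freidlin, Random perturbations of reaction-diffusion equations: the quasi-deterministic approximation, *Trans. Amer. Math. Soc.* 305 (1988), 665–697.

[FW] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

[KS] D. Khoshnevisan and A. Sarantsev, Talagrand concentration inequalities for stochastic partial differential equations, arXiv:1709.07098.

[Le] J. Lehec, Representation formula for the entropy and functional inequalities, *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013), 885–899.

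[S19] M. Salins, Equivalences and counterexamples between several definitions of the uniform large deviations principle, *Probab. Surveys* 16 (2019), 99–142.

[S21] M. Salins, Systems of small-noise stochastic reaction-diffusion equations satisfy a large deviations principle that is uniform over all initial data, *Stochastic Process. Appl.* 142 (2021), 159–194.

[S25] M. Salins, Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime, *Ann. Probab.* 53 (2025), 223–238.

[So] R. B. Sowers, Large deviations for a reaction-diffusion equation with non-Gaussian perturbations, *Ann. Probab.* 20 (1992), 504–537.

[ST] M. Salins and E. Theewis, Uniform large deviation principles for the stochastic heat equation over unbounded sets of initial data, arXiv:2608.19753 (2026).

[SZ] S. Shang and T. Zhang, Quadratic transportation cost inequalities under uniform distance for stochastic reaction diffusion equations driven by multiplicative space-time white noise, arXiv:1904.13162.

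[W] J. B. Walsh, An introduction to stochastic partial differential equations, in *École d'Été de Probabilités de Saint-Flour XIV*, Lecture Notes in Mathematics 1180, Springer, 1986, 265–439.
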